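\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\wall}[1]{\langle #1\rangle}
\newcommand{\rstv}{\textsc{RivalSTV}}

\begin{document}
\title{Core-Stable Committees on Condorcet Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study committee elections with ranked ballots. Pierczy\'nski and Skowron proved that the core is non-empty for a class of one-dimensional preferences that contains the single-peaked and the single-crossing ones. We extend this to all peak-pit preferences and to everything obtained from them by substitution, including group-separable preferences. We also replace the Hare quota by the Droop quota, which is optimal. For peak-pit preferences a core-stable committee is found by a simple variant of STV that is proportional for solid coalitions in every election. Finally, for voters who judge a committee by its best member we determine the exact frontier: a domain guarantees Droop-stable committees, for all committee sizes and all sets of running candidates, if and only if it is a Condorcet domain. All committees are computed in polynomial time.
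\end{abstract}

\section{Introduction}

In a committee election, $n$ voters choose $k$ out of $m$ candidates. The candidates may be politicians, locations of facilities, or search results, and in all these cases we would like every group of voters to have influence in proportion to its size. The \emph{core} expresses this as a stability requirement: no group should be able to spend its share of the seats on a set of candidates that all its members prefer to the elected committee.

With ranked ballots the core can be empty, so it is natural to ask what structure in the preferences prevents this. Pierczy\'nski and Skowron~\cite{PS} gave two answers. They proved that the core is non-empty for linearly consistent approval ballots, and for rankings that are \emph{recursive single-top-crossing} (r-STC), where voters compare sets lexicographically. The class r-STC contains the single-peaked and the single-crossing elections. Both results use the Hare quota, under which a seat costs $n/k$ voters.

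Their approval result has since been superseded: Becker, Greger and Peters~\cite{BGP} showed that the approval core is always non-empty, even for the Droop quota $n/(k+1)$. For rankings, the r-STC theorem is to our knowledge still the most general guarantee of exact core stability. Earlier, Aziz et al.~\cite{AEFLS} had proved that single-peaked and single-crossing elections have committees that are \emph{locally stable} for the Droop quota, that is, stable against deviations to a single candidate. Other work relaxes stability, either by a constant factor in the quota~\cite{JMW,CLRVW} or, for additive utilities, up to one candidate~\cite{Sko,ABS}.

For $k=1$, stability for the Droop quota means being a weak Condorcet winner. The domains that guarantee such a winner among every set of candidates are the \emph{Condorcet domains}~\cite{Sen}. They are therefore the limit for any theorem of this kind. They are much more varied than the one-dimensional domains, and in general they have no axis along which one could pick evenly spaced voters, as is done in~\cite{AEFLS,PS}.

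\subsection*{Our Contribution}

First, we strengthen the r-STC theorem in both its domain and its quota. We show that the Droop core is non-empty for \emph{recursive peak-pit} elections (Theorem~\ref{thm:core}). This class contains every election in which each triple of candidates is single-peaked or single-dipped, in particular every r-STC election. It also contains all group-separable elections. The quota cannot be lowered further.

Second, we give a variant of Single Transferable Vote (STV) that satisfies Droop proportionality for solid coalitions in all elections and selects from the Droop core in all peak-pit elections (Theorem~\ref{thm:rule}). Its definition does not refer to any domain. For ranked ballots, with this axiom as the standard of proportionality, it answers Question~1 of~\cite{PS}.

Third, we prove that locally stable committees exist on \emph{every} Condorcet domain (Theorem~\ref{thm:local}). Local stability is core stability for voters who look only at the best member of a set. For such voters, then, the condition that is necessary for one seat is sufficient for any number of seats. We do not settle whether the lexicographic core is non-empty on every Condorcet domain; see Section~\ref{sec:open}.

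\section{Preliminaries}

\subsection{Elections and the Core}

An \emph{election} consists of a set $C$ of $m$ candidates, $n$ voters with strict rankings of $C$, and a committee size $k\le m$. A \emph{committee} is a set of $k$ candidates. We use the lexicographic extension, as in~\cite{PS}: a voter \emph{prefers} a set $T$ to a set $W$ if her best candidate in the symmetric difference $T\triangle W$ belongs to $T$.

\begin{definition}[The core and local stability]
A committee $W$ is in the \emph{core} if no non-empty $T\subseteq C$ is preferred to $W$ by at least $|T|\,n/k$ voters. It is in the \emph{Droop core} if no non-empty $T$ is preferred to $W$ by more than $|T|\,n/(k+1)$ voters. It is \emph{locally stable} if no candidate is ranked above all members of $W$ by more than $n/(k+1)$ voters.
\end{definition}

A committee in the Droop core is in the core and is locally stable. The threshold is optimal: if $k+1$ equal groups have different favourites, then some group of $n/(k+1)$ voters prefers its favourite to the committee. By the pigeonhole argument of~\cite[Section~5.1]{PS}, local stability is the same as Droop core stability when sets are compared by their best members only.

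\subsection{Integer Quotas}

Our inductions change the number of voters and keep the price of a seat fixed. Let $q$ be a positive integer. A set $W\subseteq C$ of any size is \emph{$q$-stable} if each non-empty $T$ is preferred to $W$ by fewer than $q|T|$ voters. It is \emph{locally $q$-stable} if this holds whenever $|T|=1$. Both properties pass to supersets of $W$.

\begin{observation}\label{obs:quota}
Replace each voter by $k(k+1)$ copies and put $q=nk+1$. The new number of voters $n'$ satisfies $\lfloor n'/q\rfloor=k$. A group of more than $\ell n/(k+1)$ original voters, where necessarily $\ell\le k$, has at least $k(\ell n+1)\ge \ell q$ copies.
\end{observation}

So it suffices to find, for given $q$ and $n$ voters, a (locally) $q$-stable set of at most $\lfloor n/q\rfloor$ candidates.

\section{Restricted Domains}

A \emph{domain} $\D$ is a non-empty set of rankings of $C$. We attribute a property of domains to an election if the set of its rankings has it. A pattern $abc$ \emph{occurs} if some ranking in $\D$ has $a\succ b\succ c$. A \emph{top} of a set of rankings is a candidate ranked first in one of them. The \emph{halfspace} $[ab]$ is the set of rankings in $\D$ with $a\succ b$.

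\subsection{Condorcet and Peak-Pit Domains}

\begin{definition}[Condorcet and peak-pit domains~\cite{Sen,DKK}]
A domain is a \emph{Condorcet domain} if for all distinct $a,b,c$,
\begin{equation}\label{eq:latin}
\text{the patterns } abc,\ bca,\ cab \text{ do not all occur.}
\end{equation}
It is \emph{peak-pit} if every triple of candidates has a member that is never first within the triple, or a member that is never last.
\end{definition}

A \emph{clone set} is a set of candidates that is consecutive in every ranking. To \emph{contract} it is to replace it by a single candidate. The reverse operation, substitution, is a standard way of building Condorcet domains~\cite{Fis}.

\begin{definition}[Recursive peak-pit (r-PP) preferences]
An election is \emph{recursive peak-pit} if it can be reduced to one candidate by repeatedly contracting a clone set on which the rankings are peak-pit.
\end{definition}

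We recall two more classes. An election is \emph{single-top-crossing} if the voters can be ordered so that the following holds for every voter $j$ and candidate $a$: if some voter before $j$ prefers $a$ to the favourite of $j$, then no voter after $j$ does. It is \emph{r-STC} if this is true of its restriction to every set of candidates~\cite{PS}. It is \emph{group-separable} if every set of at least two candidates splits into two non-empty parts such that each voter ranks one part above the other~\cite{Ina}.

\begin{proposition}\label{prop:classes}
Every r-STC election is peak-pit, but not conversely. Peak-pit and group-separable elections are r-PP. The rankings of an r-PP election form a Condorcet domain.
\end{proposition}
\begin{proof}
Restrict an r-STC election to a triple in which each candidate is somebody's favourite. Take three voters with different favourites, and call these $a,b,c$ in the order of the voters. Everybody after the middle voter prefers $b$ to $a$, and everybody before her prefers $b$ to $c$. So $b$ is never last.

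The election with rankings $abcd$, $cbad$, $dbac$ is peak-pit: $b$ is never last in a triple, and $a$ is never last in $\{a,c,d\}$. Whichever voter is placed in the middle, the two others prefer $b$ to her favourite. So this election is not single-top-crossing.

In a peak-pit election we can contract $C$. A group-separable election can be reduced by contracting pairs. Finally, consider a triple in an r-PP election and the first contraction that merges at least two of its members. If it merges all three, one of them is never first or never last. Otherwise the third member is never in the middle. Each of these conditions implies~\eqref{eq:latin}.
\end{proof}

The next lemma replaces the endpoint of an axis.

\begin{lemma}\label{lem:leaf}
A peak-pit domain with at least two tops has tops $a,b$ such that $a$ is first in every ranking of $[ab]$.
\end{lemma}
\begin{proof}
Choose distinct tops $a,b$ with $[ab]$ inclusion-minimal. It suffices to show $[ab]\subseteq[ac]$ for every other top $c$. As $a,b,c$ are tops, one of them is never last in this triple. If it is $b$, then $[ab]\subseteq[ac]$. If it is $c$, then $[ac]\subseteq[ab]$, and equality holds by minimality. If it is $a$, then $[ca]\subseteq[ab]$. This inclusion is strict because $a$ is a top, which contradicts minimality.
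\end{proof}

\subsection{Closed Domains and Projections}\label{sec:closed}

The \emph{median} of three rankings is their majority relation. A Condorcet domain is \emph{closed} if it contains the median of any three of its rankings. Puppe and Slinko~\cite{PuS} showed that closed domains correspond to median graphs. Lemma~\ref{lem:proj} below collects standard facts about such graphs, which we prove for completeness.

Every Condorcet domain lies in a closed one with the same patterns, namely the set of all rankings that avoid the patterns which do not occur. Indeed, avoiding $abc$ is the two-literal clause ``$b\succ a$ or $c\succ b$''. Such clauses are preserved by medians, and by~\eqref{eq:latin} they imply transitivity.

A \emph{convex set} is a non-empty intersection of halfspaces. Convex subsets of a closed domain are closed domains. The \emph{wall} $\wall{ab}$ is the unordered pair $\{[ab],[ba]\}$. Two halfspaces, or their walls, \emph{cross} if they cut $\D$ into four non-empty parts. We write $\bar H=\D\setminus H$.

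\begin{lemma}\label{lem:proj}
Let $\D$ be a closed Condorcet domain.
\begin{enumerate}
\item[(a)] Three pairwise intersecting convex sets have a common ranking.
\item[(b)] For a convex set $K$ and $\rho\in\D$ there is a ranking in $K$, the \emph{projection} of $\rho$ onto $K$, that lies in every convex set which contains $\rho$ and meets $K$.
\item[(c)] Let $H$ be a non-empty halfspace and $\rho\in\bar H$. Let $u$ be the projection of $\rho$ onto $H$, and $v$ the projection of $u$ onto $\bar H$. Then $u$ and $v$ disagree only on pairs whose wall is $\{H,\bar H\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the median of three rankings from the pairwise intersections.

(b) Let $\rho'\in K$ disagree with $\rho$ on the fewest pairs. Suppose that a halfspace contains $\rho$ and some $\sigma\in K$, but not $\rho'$. Then the median of $\rho,\rho',\sigma$ lies in $K$ and is closer to $\rho$, a contradiction.

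(c) Let a halfspace $S$ contain $u$ but not $v$. By (b), $S$ misses $\bar H$, so $\rho\in\bar S$. Since $u\notin\bar S$, by (b) again $\bar S$ misses $H$. Hence $S=H$.
\end{proof}

Our algorithms store closed domains by their clauses. Testing whether an intersection of halfspaces is empty, and hence finding tops, patterns and projections, then takes polynomial time by 2-SAT.

\begin{lemma}\label{lem:cross}
If $[as]$ and $[bs]$ cross in a Condorcet domain, then $[ab]=[as]$ or $[ba]=[bs]$.
\end{lemma}
\begin{proof}
The patterns $asb$ and $bsa$ occur, and so do one of $abs,bas$ and one of $sab,sba$. By symmetry assume that $abs$ occurs. By~\eqref{eq:latin}, $sab$ does not occur. So $sba$ does, and then $bas$ does not. On the four remaining patterns $[ab]=[as]$.
\end{proof}

We say that we argue \emph{via $s$} when we apply this lemma. It shows that $\wall{ab}$ is one of $\wall{as}$ and $\wall{bs}$, and that in the first case $[ab]=[as]$.

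\section{Finding Committees in the Droop Core}

\subsection{A Variant of STV for Peak-Pit Elections}

STV is not core-stable even for one-dimensional Euclidean preferences~\cite{PS}. We repair it by letting a voter support a candidate who is not her favourite, provided that the candidates she likes more pose no threat to that candidate.

\begin{definition}[\rstv]
Fix the quota $q$ as in Observation~\ref{obs:quota}. The rule works in rounds, and all notions refer to the remaining voters and candidates. A candidate $c$ is a \emph{rival} of $a$ if at least $q$ voters prefer $c$ to $a$. A voter \emph{backs} $a$ if she prefers $a$ to all rivals of $a$. If some candidate has at least $q$ backers, we elect one such candidate and remove her together with $q$ of her backers. Otherwise we eliminate a candidate with the fewest first places. We stop when fewer than $q$ voters or no candidates remain.
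\end{definition}

Every voter backs her favourite. So an elimination happens only when the number of candidates exceeds the number of voters divided by $q$, and therefore exactly $k$ candidates are elected. Our first lemma holds for all preferences and all $q$.

\begin{lemma}\label{lem:noelim}
If \rstv{} eliminates nobody, then its outcome is $q$-stable.
\end{lemma}
\begin{proof}
We use induction on the number of rounds. With fewer than $q$ voters or no candidates the claim is clear. Otherwise let $a$ be elected first, and write the outcome as $W=W'\cup\{a\}$, where $W'$ is $q$-stable in the remaining election. Fix a non-empty $T$.

Suppose $a\in T$. Nobody prefers $\{a\}$ to $W$, so assume $|T|\ge2$. A voter who prefers $T$ to $W$ prefers $T\setminus\{a\}$ to $W'$. There are at most $q$ such voters among the removed ones, and fewer than $q(|T|-1)$ among the others.

Suppose $a\notin T$, and let $L$ be the set of candidates in $T\setminus W$ that are not rivals of $a$. Consider a voter who prefers $T$ to $W$. Her best candidate $c$ in $T\triangle W$ lies in $T\setminus W$, and she prefers $c$ to $a$. Each $c\in L$ accounts for fewer than $q$ such voters. If $c\notin L$, the voter does not back $a$, so she was not removed, and she prefers $T\setminus L$ to $W'$. There are fewer than $q|T\setminus L|$ such voters, or none if $T=L$. In total we count fewer than $q|T|$ voters.
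\end{proof}

\begin{lemma}\label{lem:backers}
In a peak-pit election with $n\ge q$ voters, some candidate has at least $q$ backers.
\end{lemma}
\begin{proof}
Call a set of rankings \emph{small} if fewer than $\min(q,n/2)$ voters have their ranking in it. Two small sets cannot cover all voters. Say that $a$ \emph{overwhelms} $b$ if $[ba]$ is small. This relation is asymmetric. It is also transitive. Indeed, if $[ba]$ and $[cb]$ are small, then $abc$ occurs, so $bca$ or $cab$ does not. In the first case $[ca]\subseteq[cb]$, and in the second $[ca]\subseteq[ba]$.

Let $U\neq\emptyset$ be the set of candidates that are not overwhelmed. Every other candidate is overwhelmed by a member of $U$. If $n<2q$, the members of $U$ have no rivals and everybody backs them. So let $n\ge2q$.

Some $a\in U$ is ranked first within $U$ by at least $q$ voters. This is clear if all voters agree on the best member of $U$. Otherwise apply Lemma~\ref{lem:leaf} to the voters' rankings of $U$, and note that $[ab]$ is not small. We claim that these voters back $a$.

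Suppose that one of them prefers a rival $c$ to $a$. Then $c\notin U$, so some $e\in U$ overwhelms $c$, and $e\ne a$ because $c$ is a rival. This voter has the pattern $cae$. Since $[ce]$ is small and $[ca]$ is not, $eca$ occurs too. By~\eqref{eq:latin}, $aec$ does not occur, so $[ae]\subseteq[ce]$. Thus $e$ overwhelms $a$, a contradiction.
\end{proof}

A committee is \emph{Droop proportional for solid coalitions}~\cite{Dum,AL} if, for every integer $\ell\geq 1$, it has at least $\min(\ell,|M|)$ members of each set $M$ that more than $\ell n/(k+1)$ voters rank above $C\setminus M$.

\begin{theorem}\label{thm:rule}
\rstv{} runs in polynomial time and is Droop proportional for solid coalitions in every election. In every peak-pit election its outcome is in the Droop core.
\end{theorem}
\begin{proof}
The running time is clear. Removing voters and candidates preserves the peak-pit property, so the last claim follows from Lemmas~\ref{lem:noelim} and~\ref{lem:backers}.

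Let a group $S$ of at least $\ell q$ voters rank $M$ above $C\setminus M$. Suppose that $j<\min(\ell,|M|)$ members of $M$ have been elected so far. We show by induction on the rounds that at least $(\ell-j)q$ voters of $S$ and at least $\min(\ell,|M|)-j$ members of $M$ remain, so that the rule cannot stop. A remaining member of $M$ is a rival of every candidate outside $M$. Hence voters of $S$ are removed only when a member of $M$ is elected. In an elimination round nobody has $q$ first places, so the round starts with more than $\ell-j$ members of $M$. In both cases the two bounds are preserved.
\end{proof}

\subsection{Core Stability for Recursive Peak-Pit Elections}

Clone sets bring a new difficulty. A voter who ranks a clone set $M$ low still matters for the choice inside $M$, because a deviation may include all the winners that she prefers to $M$. So we have to decide which voters get a say inside $M$. We do this with a certificate of stability, loosely analogous to the payments that define priceability~\cite{PeS}.

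Consider a rooted tree whose leaves are the candidates, and identify each node with the set of leaves below it. Give each internal node, which has at least two children, a closed peak-pit domain on these children. Choosing one ranking at each node yields a ranking of $C$. We call the set of all rankings obtained in this way a \emph{composite domain}. It is a closed Condorcet domain, and it stays composite when we delete a candidate or pass to a convex subset. The rankings of an r-PP election lie in a composite domain, whose tree records the contractions.

\begin{definition}[Certificate]
Let the voters' rankings lie in $\D$. A \emph{certificate} for $W\subseteq C$ assigns to each $y\in W$ a list of $q$ rankings from $\D$, the \emph{proxies} of $y$, each of which ranks $y$ above $C\setminus W$. For $A\subseteq C$ and $c\in A\setminus W$, a proxy of $y$ \emph{covers} $(c,A)$ if $y\notin A$ and the proxy ranks $c$ first in $A\setminus W$. We require that for all such pairs,
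\begin{equation}\label{eq:cert}
\#\{\text{voters ranking $c$ first in $A$}\}\;<\;q+\#\{\text{proxies covering $(c,A)$}\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cert}
A set that has a certificate is $q$-stable.
\end{lemma}
\begin{proof}
Nobody prefers a subset of $W$ to $W$, so let $T\not\subseteq W$ and $A=T\triangle W$. Sum~\eqref{eq:cert} over $c\in T\setminus W$. The left side counts the voters who prefer $T$ to $W$. On the right only proxies of members of $T\cap W$ are counted, each at most once. So the right side is at most $q|T\setminus W|+q|T\cap W|=q|T|$.
\end{proof}

\begin{lemma}\label{lem:composite}
If $n$ voters have rankings in a composite domain $\D$, then some set of exactly $\min(|C|,\lfloor n/q\rfloor)$ candidates has a certificate.
\end{lemma}
\begin{proof}
We use induction on $|C|+|\D|$. If $n<q$ or $C=\emptyset$, take the empty set. Otherwise we apply the first of the following cases that fits.

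\medskip\noindent\emph{Case 1: some candidate $a$ is ranked first by at least $q$ voters.}
Remove $a$ and $q$ of these voters, and let $W'$ be given by induction. Extend its proxies to rankings in $\D$ in any way. Put $W=W'\cup\{a\}$ and use the rankings of the removed voters as the proxies of $a$. If a removed voter ranks $c\notin W$ first in $A$, then $a\notin A$, and her own ranking covers $(c,A)$. The other voters are handled by~\eqref{eq:cert} for $W'$ and the pair $(c,A\setminus\{a\})$.

\medskip\noindent\emph{Case 2: some non-empty halfspace $H$ contains fewer than $q$ voters.}
Project all voters onto $\bar H$ and apply induction to this domain. Let $X$ be the set of rankings in $\D$ that have $c$ first in $A$. If $X\subseteq H$, it contains fewer than $q$ voters. Otherwise the voters in $X$ stay in $X$ by Lemma~\ref{lem:proj}(b). In both cases~\eqref{eq:cert} holds for the original voters.

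\medskip\noindent\emph{Case 3: otherwise.}
Some child $M$ of the root is ranked first by at least $q$ voters. This is clear if the domain at the root has one top, and otherwise it follows from Lemma~\ref{lem:leaf}, because Case~2 does not apply. As Case~1 does not apply, $\D$ allows at least two rankings of $M$.

We first decide how many seats $M$ gets. \emph{Freeze} $M$: fix one of its rankings and impose it on all voters and on the domain. By induction we obtain a set $W_0$ with a certificate for the frozen election. Let $t=|W_0\cap M|$. If $t=|M|$, this is also a certificate for the original election, since for $c\notin M$ the left side of~\eqref{eq:cert} does not depend on the order inside $M$. So assume that there is a candidate $z\in M\setminus W_0$.

Next we select the voters who get a say inside $M$. For $x\notin M$ let $S_x$ be the set of rankings in $\D$ that place $x$ above $M$. Any two sets $S_x,S_{x'}$ are nested or disjoint. They are equal if $x,x'$ lie in the same child of the root. Otherwise use the peak-pit condition for the three children involved. If $M$ is never last, the sets are disjoint. If one of the other two children is never first or never last, they are nested. The remaining option, that $M$ is never first, is false.

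For a proxy $\rho$ of $y\in W_0\setminus M$ let
\[
R(\rho)=\{y\}\cup\{x\notin W_0\cup M : \rho\in S_x\}.
\]
Since $\rho$ ranks $y$ above $z$, it lies in $S_x$ for all $x\in R(\rho)$. So these sets form a chain. Join $\rho$ by an edge to every voter who ranks all of $R(\rho)$ above $M$, that is, to the voters in the smallest set of the chain.

Let $V$ be a non-empty set of voters. Let $A$ consist of $z$ and all $x\notin M$ for which $S_x$ contains no voter of $V$. All voters of $V$ rank $z$ first in $A$. If a proxy $\rho$ of a member of $W_0\setminus M$ covers $(z,A)$, then $R(\rho)\cap A=\emptyset$, so $\rho$ is joined to a voter of $V$. The members of $W_0\cap M$ have $tq$ proxies. Writing $\Gamma(V)$ for the set of neighbours of $V$, inequality~\eqref{eq:cert} gives
\[
|V|<(t+1)q+|\Gamma(V)|.
\]
By the deficiency form of Hall's theorem, some matching leaves fewer than $(t+1)q$ voters unmatched. Restrict the original rankings of these voters to $M$. If there are fewer than $tq$ of them, add arbitrary voters from the domain on $M$ until there are $tq$. By induction, a set $W_1\subseteq M$ of size $t$ has a certificate in this \emph{inner election}.

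Put $W=(W_0\setminus M)\cup W_1$. We obtain its proxies from those of $W_0$ by changing only the order inside $M$. A matched proxy takes the original order of its voter. The $tq$ proxies of $W_0\cap M$ are paired with the $tq$ inner proxies; each takes the order of its partner and becomes a proxy of the same member of $W_1$. All new proxies lie in $\D$ and rank their candidate above $C\setminus W$. In particular, the proxies of $W_1$ rank $M$ above $C\setminus(W\cup M)$. It remains to check~\eqref{eq:cert}.

Let $c\notin M$. If $A\cap M=\emptyset$, both sides are as in the frozen election. Otherwise put $A_0=(A\setminus M)\cup\{z\}$. A voter ranks $c$ first in $A$ exactly when she does so in $A_0$. An old proxy that covers $(c,A_0)$ ranks $c$ above $M$. So it belongs to a member of $W_0\setminus M$, and its new version covers $(c,A)$.

Let $c\in M$, and consider a voter who ranks $c$ first in $A$. If she is matched to $\rho$, then $R(\rho)\cap A=\emptyset$, and the new version of $\rho$ agrees with her on $M$. So it covers $(c,A)$. The unmatched voters are handled by the inner certificate for $(c,A\cap M)$, since each inner proxy that covers this pair has become a proxy that covers $(c,A)$.
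\end{proof}

\begin{theorem}\label{thm:core}
Every recursive peak-pit election has a committee in the Droop core, and such a committee can be found in polynomial time.
\end{theorem}
\begin{proof}
Existence follows from Observation~\ref{obs:quota} and Lemmas~\ref{lem:cert} and~\ref{lem:composite}.

To find the tree, repeatedly contract an inclusion-minimal clone set of size at least two. Such a set is an interval in the first voter's ranking, so it is easy to find. The class r-PP is closed under deleting candidates. Hence the contracted election is r-PP, and so is the election on the clone set. The latter has no smaller clone set to contract, so it is peak-pit.

Now follow the recursion in Lemma~\ref{lem:composite} without entering inner elections. Each step deletes a candidate or makes the domain unanimous on a further pair, so there are $O(m^2)$ steps. The sets frozen on the way are pairwise disjoint proper subsets of $C$, because the root only moves down the tree and no subset of a frozen set is frozen again. Hence the whole recursion has $O(m)$ inner elections, and each step takes polynomial time.
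\end{proof}

\begin{corollary}
The Droop core, and hence the core, is non-empty for all r-STC elections (in particular single-peaked and single-crossing ones), all peak-pit elections, and all group-separable elections.
\end{corollary}

\section{Local Stability on All Condorcet Domains}

In a general Condorcet domain neither Lemma~\ref{lem:leaf} nor a clone set need be available. We show that one can still find a halfspace that can be cut off, or else the domain has a rigid square structure.

Call a pair $\{a,b\}$ \emph{separating} if there is no $c$ for which both $cab$ and $cba$ occur. For $W\subseteq C$ and a candidate $d$, let $X_d(W)$ be the set of rankings that place $d$ strictly above all members of $W$. This set is empty or convex. If $W$ contains a separating pair, then $X_d(W)$ lies on one side of the wall of that pair.

\subsection{The Structure of the Tops}\label{sec:structure}

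In this subsection $\D$ is a closed Condorcet domain with at least two tops. Fix $\rho_0\in\D$. Let $w$ be the top of $\D$ that $\rho_0$ ranks lowest, and let $C_0$ be the set of candidates above $w$ in $\rho_0$. So $C_0$ contains all other tops.

For $d\in C_0$ let $u_d$ be the projection of $\rho_0$ onto $[wd]$, and let $v_d$ be the projection of $u_d$ onto $[dw]$. By Lemma~\ref{lem:proj}, $u_d$ and $v_d$ disagree only on pairs with the wall $\wall{dw}$, and
\begin{equation}\label{eq:gate}
\text{if } c\in C_0 \text{ and } [cw]\not\subseteq[dw], \text{ then } u_d,v_d\in[cw].
\end{equation}
Let $b_0$ be the first candidate of $\rho_0$, and let $b_{i+1}$ be the first candidate of $v_{b_i}$. All these candidates lie in $C_0$.

\begin{lemma}\label{lem:mono}
We have $[b_0w]\subseteq[b_1w]\subseteq\cdots$.
\end{lemma}
\begin{proof}
Call $d\in C_0$ \emph{good} if there is no $c\in C_0$ such that $[cd]=[cw]$ and this halfspace crosses $[dw]$. The candidate $b_0$ is good, since $\rho_0$ lies in $[cw]$ but not in $[cb_0]$. Let $d=b_i$ be good and let $e=b_{i+1}\ne d$, so that $v_d$ has the pattern $edw$. We show that $[dw]\subseteq[ew]$ and that $e$ is good.

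If $[ew]\subseteq[dw]$, then $u_d$ and $v_d$ disagree on $\{e,w\}$, so $[ew]=[dw]$. If the two halfspaces are incomparable, they cross, because both contain $\rho_0$ and $w$ is a top. Via $w$ we then get $[ed]=[ew]$ or $[de]=[dw]$. The first is impossible as $d$ is good, and the second fails at $v_d$. Hence $[dw]\subseteq[ew]$.

Suppose that $c\in C_0$ and $[ce]=[cw]$ crosses $[ew]$. Then $[cw]\not\subseteq[dw]$, so $v_d\in[ce]$ by~\eqref{eq:gate}. But $e$ is first in $v_d$.
\end{proof}

Let $j$ be the least index with $[b_{j+1}w]=[b_jw]$. Put $b=b_{j+1}$ and $H=[wb]$.

\begin{lemma}\label{lem:sep}
The pair $\{w,b\}$ is separating. Every top $x$ of $H$ satisfies $[xb]=H$, and every top $e$ of $\bar H$ satisfies $[ew]\subseteq\bar H$.
\end{lemma}
\begin{proof}
Suppose that a ranking $\sigma$ has the pattern $cwb$ and a ranking $\tau$ has $cbw$. If $c\in C_0$, then $u_{b_j}$ has $cwb$ by~\eqref{eq:gate}, while $b$ is first in $v_{b_j}$. So $[cb]=H$, which fails at $\tau$.

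Hence $c\notin C_0$. Let $z$ be the first candidate of $\sigma$. Then $z\in C_0$ and $zwb$ occurs, so by the previous paragraph $zbw$ does not. Thus $\rho_0$ has $bzc$, $\sigma$ has $zcb$, and $\tau$ has $cbz$. This contradicts~\eqref{eq:latin}, so $\{w,b\}$ is separating.

If $x\ne w$ is a top of $H$, then $xwb$ occurs, so $xbw$ does not. Thus $\rho_0$ has $bxw$, and by~\eqref{eq:latin} $wbx$ does not occur. The two missing patterns give $[xb]=H$. If $e\neq b$ is a top of $\bar H$, then $ebw$ occurs, so $ewb$ does not.
\end{proof}

Call a top \emph{regular} if it is a top of $H$, or a top $e$ of $\bar H$ with $[ew]=\bar H$.

\begin{lemma}\label{lem:square}
Suppose that $\{x,b\}$ is not separating for some top $x$ of $H$. Then there is a halfspace $G$ that crosses $H$ and has the following properties. Let $g$ and $h$ be the walls of $G$ and $H$, and call
\[
Q_w=G\cap H,\qquad Q_x=\bar G\cap H,\qquad Q_c=G\cap\bar H,\qquad Q_b=\bar G\cap\bar H
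\]
the \emph{corners}.
\begin{enumerate}
\item[(a)] A regular top is a top of only one corner, which is $Q_w$ for $w$ and $Q_b$ for $b$. Regular tops of different corners have the wall $g$ or $h$, and this wall depends only on the two corners.
\item[(b)] Every irregular top $e$ satisfies $[ew]\subseteq Q_b$.
\item[(c)] Regular tops of opposite corners ($Q_w$ and $Q_b$, or $Q_x$ and $Q_c$) form a separating pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ have the pattern $cxb$ and let $\tau$ have $cbx$. Since $[xb]=[wb]=H$, we have $\sigma\in H$, $\tau\in\bar H$ and $c\neq w$; also $x\ne w$. The ranking $\tau$ has $cbw$, so $w\succ c$ throughout $H$ by Lemma~\ref{lem:sep}. Let $\rho_x$ be a ranking with $x$ first, and recall that $\rho_0$ has $bxw$. We apply~\eqref{eq:latin} three times.
\begin{itemize}
\item $\sigma$ has $wcx$ and $\rho_x$ has $xwc$. So $cxw$ does not occur, and $\rho_0$ has $bxc$.
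\item $\rho_0$ has $bxc$ and $\tau$ has $cbx$. So $xcb$ does not occur, and $\rho_x$ has $xbc$.
\item $\rho_x$ has $xbc$ and $\sigma$ has $cxb$. So $bcx$ does not occur.
\end{itemize}
Hence $[cx]=[cb]$, and we call this halfspace $G$. The rankings $\sigma,\rho_x,\tau,\rho_0$ lie in $Q_w,Q_x,Q_c,Q_b$ respectively, so $G$ crosses $H$. Via $b$ the wall $\wall{wc}$ is $g$ or $h$, and it is $h$ since $w\succ c$ throughout $H$. Via $c$ the wall $\wall{wx}$ is $g$ or $h$, and it is $g$ since both candidates are tops of $H$. In summary,
\[
\wall{wx}=\wall{xc}=\wall{cb}=g,\qquad \wall{xb}=\wall{bw}=\wall{wc}=h.
\]
We will use repeatedly that two tops of the same side of a wall cannot have that wall.

\medskip\noindent\emph{Part (a).}
Let $p$ be a top of $H$. Then $[pb]=H$, so via $b$ the wall $\wall{pc}$ is $g$ or $h$. Put $p$ in the set $T_x$ in the first case and in $T_w$ in the second. If $p\in T_x$, then $[cp]=G$, so $p$ is a top of $Q_x$ only. Via $c$, all walls between $T_w$ and $T_x$ equal $g$. As $x\in T_x$, the members of $T_w$, among them $w$, are tops of $Q_w$ only.

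Let $e$ be a regular top of $\bar H$. Via $w$ the wall $\wall{ex}$ is $g$ or $h$. If it is $h$, then via $x$ the wall $\wall{ec}$ is $g$ or $h$. Put $e$ in $T_b$ if $\wall{ex}=h$ and $\wall{ec}=g$. Then $[ce]=[cx]=G$, so $e$ is a top of $Q_b$ only. Note that $b\in T_b$. In the remaining cases $\wall{ex}=g$ or $\wall{ec}=h$, and we put $e$ in $T_c$. Via $x$ or via $c$, respectively, we get $\wall{eb}=g$, so $e$ is a top of $Q_c$ only.

All walls between different sets are $g$ or $h$. For $T_c$ and $T_w\cup T_x$ argue via $b$, for $T_b$ and $T_w$ via $c$, for $T_b$ and $T_x$ via $w$, and for $T_b$ and $T_c$ via $x$ or $c$. Finally, if two regular tops of one corner had different walls to a regular top $s$ of another corner, then via $s$ their own wall would be $g$ or $h$, which is impossible.

\medskip\noindent\emph{Part (b).}
An irregular top $e$ has $[ew]\subsetneq\bar H$. Call it \emph{lateral} if $[ew]$ meets $G$. We must show that there is no lateral top, so suppose that $e$ is one. The wall $f=\wall{ew}$ differs from $h$, and it crosses $g$ because $\rho_0\in[ew]$. In particular $e\notin\{w,x,c,b\}$.

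Neither $\wall{ec}$ nor $\wall{eb}$ is $g$, since otherwise $f\in\{g,h\}$ via $c$ or $b$. Nor is $\wall{ex}=g$, since via $x$ this would give $\wall{eb}=g$. Arguing via $w$, $x$ and $c$ in turn, we obtain $[ew]=[ex]=[ec]=[eb]$.

The candidate $a=b_j$ is a regular top of $\bar H$. By the proof of (a), $\wall{as}=g$ for some $s\in\{b,c\}$. Via $s$ the wall $\wall{ea}$ is $f$ or $g$. If it were $g$, then via $e$ we would get $\wall{aw}\in\{f,g\}$, but $\wall{aw}=h$. Hence $[ea]=[es]=[ew]$. This holds for every lateral $e$, so a ranking with $a$ first places all lateral tops below $w$.

If $j=0$, this fails for $\rho_0$. Otherwise let $d=b_{j-1}$, which is an irregular top by the choice of $j$. The ranking $v_d$ has $a$ first and $d$ above $w$, so $d$ is not lateral. Then $[ew]\not\subseteq[dw]$, and~\eqref{eq:gate} shows that $v_d$ places $e$ above $w$, a contradiction.

\medskip\noindent\emph{Part (c).}
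By (b), all tops of $Q_w$, $Q_x$ and $Q_c$ are regular. Let $p,p'$ be regular tops of opposite corners, let $\kappa=\wall{pp'}$, and let $\kappa'$ be the other one of $g,h$. Suppose that $dpp'$ and $dp'p$ occur. The convex set $[dp]\cap[dp']$ meets both sides of $\kappa$. By Lemma~\ref{lem:proj}(b) and (c), it contains rankings $u,v$ that disagree exactly on the pairs with the wall $\kappa$. One of them lies in the corner of $p$ or of $p'$; by symmetry, let $u$ lie in the corner of $p$.

The first candidate $p''$ of $u$ is regular. This needs an argument only if $u\in Q_b$. In that case $\kappa=\wall{bw}=h$, so $v\in H$ places $w$ above $p''$, and thus $\wall{p''w}=h$. By (a), $\wall{p''p'}=\kappa$. So $v$ has the pattern $dp'p''$, and therefore $\wall{dp''}=\kappa$.

Let $s$ be a regular top of the corner that only $\kappa'$ separates from the corner of $p$. By (a), $\wall{sp}=\wall{sp''}=\kappa'$ and $\wall{sp'}=\kappa$. Both $u$ and $v$ have the pattern $dps$ and place $d$ above $p'$. So neither $\wall{ds}$ nor $\wall{dp'}$ is $\kappa$. Via $p''$ we get $\wall{ds}=\kappa'$, then via $s$ we get $\wall{dp'}=\kappa'$, and then via $p'$ we get $\wall{dp}\in\{g,h\}$. Since $d\succ p$ in $u$, the same holds throughout the corner of $p$. But $p$ is a top of this corner.
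\end{proof}

\subsection{Constructing the Committee}

\begin{lemma}\label{lem:local}
If $n$ voters have rankings in a closed Condorcet domain $\D$, then there is a locally $q$-stable set of at most $\lfloor n/q\rfloor$ tops of $\D$.
\end{lemma}
\begin{proof}
For $X\subseteq\D$ let $\mu(X)$ be the number of voters in $X$. Call $X$ \emph{heavy} if $\mu(X)\ge q$, and \emph{light} otherwise. We need a set $W$ for which every $X_d(W)$ is light. If $n<q$, take $W=\emptyset$. If $n\geq q$ and there is only one top, take it.

In the remaining cases we use induction on $|\D|$. To \emph{solve} a convex set $K\subsetneq\D$ for a list $Z$ of voters means to project these voters onto $K$ and apply the induction hypothesis. This gives a set $W_K$ of at most $\lfloor |Z|/q\rfloor$ tops of $K$, which is non-empty if $|Z|\ge q$. By Lemma~\ref{lem:proj}(b),
\begin{equation}\label{eq:solve}
\text{if $W\supseteq W_K$ and $X_d(W)$ meets $K$, then $X_d(W)$ contains fewer than $q$ voters of $Z$.}
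\end{equation}
If some non-empty halfspace is light, it suffices to solve its complement for all voters. So assume that all non-empty halfspaces are heavy.

\medskip\noindent\emph{Cutting off a halfspace.}
Let $J$ be a non-empty halfspace, and let $\rho\in\bar J$ be a ranking with first candidate $a$. Write $\mu(J)=tq+r$ with $0\le r<q$. The \emph{cut at $(J,a)$} has two steps. First solve $\bar J$ for its own voters together with $r$ copies of $\rho$, obtaining $W'$. Let $Y$ be the set of original voters in $\bar J\cap X_a(W')$. Then
\begin{equation}\label{eq:ghost}
|Y|+r<q,
\end{equation}
because either $a\in W'$ and $Y$ is empty, or the copies of $\rho$ also lie in $X_a(W')$. Second, solve $J$ for its own voters together with $Y$, obtaining $W''$. By~\eqref{eq:ghost} we have $|W''|\le t$, so $W=W'\cup W''$ has at most $\lfloor n/q\rfloor$ members.

We claim that $W$ is locally $q$-stable if $W''$ contains a candidate $p$ such that $[pa]=J$ and $\{p,a\}$ is separating. Let $X=X_d(W)$. If $X$ misses $J$, it is light by~\eqref{eq:solve} for $W'$. Otherwise $dpa$ occurs, so $dap$ does not. Then every ranking in $X\cap\bar J$ places $a$ above $d$, and hence above $W'$. So all voters in $X\cap\bar J$ belong to $Y$, and $X$ is light by~\eqref{eq:solve} for $W''$.

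\medskip
Now take $w$, $b$ and $H$ from Section~\ref{sec:structure}. If $\{x,b\}$ is separating for all tops $x$ of $H$, then the cut at $(H,b)$ finishes the proof, by Lemma~\ref{lem:sep}. Otherwise Lemma~\ref{lem:square} applies.

Let $Q$ be one of $Q_w,Q_x,Q_c$, and let $p$ be a top of $Q$, with $p=w$ if $Q=Q_w$. By parts (a) and (b) of that lemma, every ranking in $Q$ places $p$ above all tops of $\D$ that are not tops of $Q$. So if $Q$ is heavy, and we solve a set $K\supseteq Q$ for a list that includes the voters in $Q$, then the result contains a top of $Q$.

Consider the wall between the tops of $Q_x$ and those of $Q_c$, and let $J$ be its side that contains $Q_w$. Rename $Q_x,Q_c$ as $Q_1,Q_2$, in the order for which $J=Q_w\cup Q_1$ and $\bar J=Q_2\cup Q_b$.

\medskip\noindent\emph{Case 1: $Q_w$ is heavy.}
Cut at $(H,b)$. The set $W''$ contains a top of $Q_w$, so the claim applies by Lemma~\ref{lem:square}(c).

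\medskip\noindent\emph{Case 2: $Q_1$ is heavy.}
Cut at $(J,a)$, where $a$ is a top of $Q_2$. The set $W''$ contains a top of $Q_1$, and the claim applies again.

\medskip\noindent\emph{Case 3: $Q_w$ is light and $Q_2$ is heavy.}
Solve $\bar J$ for its own voters, and solve $Q_1$ for the voters in $J$. The union $W$ has at most $\lfloor n/q\rfloor$ members and contains tops of both $Q_1$ and $Q_2$. By Lemma~\ref{lem:square}(c), each $X_d(W)$ lies in $J$ or in $\bar J$. It is therefore contained in the light set $Q_w$, or it is light by~\eqref{eq:solve}.

\medskip\noindent\emph{Case 4: $Q_w$, $Q_x$ and $Q_c$ are light.}
Here $\mu(H)=q+r$ with $0\le r<q$. Perform the cut at $(H,b)$ with the same lists of voters, but solve $Q_b$ instead of $\bar H$ and $Q_w$ instead of $H$. A ranking with $b$ first lies in $Q_b$, so~\eqref{eq:ghost} still holds by~\eqref{eq:solve}. The size bound is unchanged, and $W''=\{p\}$ for a top $p$ of $Q_w$.

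Let $X=X_d(W)$. If $X$ misses $H$, it lies in $Q_c$ or meets $Q_b$, and in both cases it is light. Suppose that $X$ meets $H$. As in the claim, all voters in $X\cap\bar H$ belong to $Y$. So $X$ is light if it meets $Q_w$. Otherwise $X$ misses $G$ by Lemma~\ref{lem:proj}(a). As $Q_x$ is light, we may assume that $X$ meets both $Q_x$ and $Q_b$.

Then $W'$ contains no regular top, since such a top and $p$ would form a separating pair with the wall $h$. By Lemma~\ref{lem:square}(b), every ranking in $Q_c$ places $w$, and hence $b$, above $W'$. So $Y$ contains all voters in $Q_c$, and none of them is in $X$. Using~\eqref{eq:ghost} and $r=\mu(Q_w)+\mu(Q_x)-q$, we conclude that
\[
\mu(X)\le\mu(Q_x)+|Y|-\mu(Q_c)<\mu(Q_x)+q-r-\mu(Q_c)=2q-\mu(G)\le q.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:local}
For a domain $\D$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\D$ is a Condorcet domain.
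\item[(ii)] Every election whose rankings come from $\D$, restricted to any set $C'$ of candidates, has a locally stable committee of each size $1\le k\le|C'|$.
\end{enumerate}
Under (i), such a committee can be computed from the election in polynomial time.
\end{theorem}
\begin{proof}
If~\eqref{eq:latin} fails, take the three candidates involved and one voter for each of the three patterns. For $k=1$ no committee is locally stable.

Under (i), the restricted rankings lie in a closed Condorcet domain by Section~\ref{sec:closed}. So (ii) follows from Observation~\ref{obs:quota} and Lemma~\ref{lem:local}. Each recursive call in that lemma makes the domain unanimous on a further pair, so the depth is $O(m^2)$. The values $\lfloor n/q\rfloor$ of the subcalls sum to at most that of their parent, so each level has at most $k$ non-trivial calls. Each call takes polynomial time by 2-SAT.
\end{proof}

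\section{Discussion and Open Questions}\label{sec:open}

We have shown that stable committees do not require a one-dimensional electorate. Conditions on triples of candidates suffice, even at the optimal quota. For local stability the weakest possible condition of this kind is enough.

For the lexicographic core a gap remains between Theorem~\ref{thm:core} and the necessary condition in Theorem~\ref{thm:local}. For example, the four rankings
\[
wcxb,\qquad xwbc,\qquad cbwx,\qquad bxcw
\]
form a Condorcet domain, known from the work of Raynaud~\cite{Ray}, that is not recursive peak-pit. This is the square found in Lemma~\ref{lem:square}. The proof of Lemma~\ref{lem:local} does not close the gap, since it ignores deviations that keep some of the winners.

\begin{question}
Is the Droop core, with the lexicographic extension, non-empty on every Condorcet domain?
\end{question}

Our guarantee for \rstv{} covers peak-pit elections, while the algorithms for the larger classes use the structure of the domain explicitly.

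\begin{question}
Is there a natural rule that is proportional for solid coalitions in all elections and locally stable on all Condorcet domains?
\end{question}

\end{document}
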